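\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ten}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title[Maximal relative entropy and index]{An elementary proof that maximal relative entropy is the logarithm of the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Junge and LaRacuente showed that, for II$_1$ subfactors and for finite dimensional inclusions, the largest sandwiched $p$-R\'enyi relative entropy to the subalgebra is the logarithm of the Pimsner--Popa index, for every $1/2\le p\le\infty$. We give a short proof from one spectral projection, the scalar Jensen inequality and operator monotonicity of powers. It needs no subfactor theory and no comparison of different values of $p$, and it covers every inclusion of finite von Neumann algebras.
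\end{abstract}
\maketitle

\section{Introduction}

Pimsner and Popa \cite{PP} related the Jones index \cite{Jones} of a subfactor to the Connes--St\o rmer entropy \cite{CS} by means of an operator inequality. Let $\M$ be a von Neumann algebra with a normal faithful finite trace $\tr$, let $\N\subset\M$ be a unital von Neumann subalgebra, and let $E:\M\to\N$ be the trace preserving conditional expectation. The best constant in their inequality is
\[
\la(\M:\N)=\max\{\la\ge0\ |\ \la x\le E(x)\ \text{for all } x\in\M_+\}.
\]
For II$_1$ factors it equals $[\M:\N]^{-1}$.

Gao, Junge and LaRacuente \cite[Theorem A]{GJL} expressed this constant through the sandwiched R\'enyi relative entropies $D_p$ of \cite{MDSFT,WWY}, when $\N\subset\M$ are II$_1$ factors or finite dimensional. We prove their formula without these restrictions. Write $S(\M)$ for the set of densities of $\M$, and put $-\log0=\infty$.

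\begin{thmx}[cf.\ Theorem \ref{index}]\label{A}
For every inclusion $\N\subset\M$ as above and every $1/2\le p\le\infty$,
\[
-\log\la(\M:\N)=\sup_{\rho\in S(\M)}D_p(\rho\|E(\rho))=\sup_{\rho\in S(\M)}\ \inf_{\si\in S(\N)}D_p(\rho\|\si).
\]
\end{thmx}

The proof in \cite{GJL} rests on two substantial facts. The first is that $D_p$ increases with $p$, which reduces the problem to $p=1/2$ and $p=\infty$. For von Neumann algebras this is obtained by complex interpolation of weighted noncommutative $L_p$-spaces \cite{BST,Jen}. The second is the identity
\begin{equation}\label{key}
\la(\M:\N)=\inf\{\|E(e)\|_\infty\ |\ e\in\M\text{ a nonzero projection}\}.
\end{equation}
It is quoted from \cite{PP}, where subfactors and finite dimensional algebras are analysed separately. Its general validity is left open in \cite{GJL}.

We cite neither fact. For \eqref{key}, we take an element that violates the Pimsner--Popa inequality, rescale it by its expectation, and pass to a spectral projection $e$. This step is not new. The norm form of the Pimsner--Popa inequality goes back to Baillet, Denizeau and Havet \cite[Proposition 3.3]{BDH}, and the rescaling can be found in Frank and Kirchberg \cite{FrK}. Xu \cite[Lemmas 2.2 and 2.3]{Xu} combines it with spectral projections, and refers to Popa \cite{Popa} for more general results. Lemma \ref{proj} below is that argument compressed into one step.

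Inserting Xu's lemmas into \cite{GJL} gives the shortest proof of Theorem \ref{A} that we can assemble from the literature, and that proof still depends on monotonicity in $p$. Our further simplification is to remove this dependence. The lower bound is needed only for the flat density $e/\tr(e)$, and for that density it is Jensen's inequality for real random variables, applied twice. The upper bound comes from operator monotonicity of powers, as in the dominance property of \cite{MDSFT}; for $p=1$ it appears in \cite[Lemma 3.1]{LW}. A related collapse of divergences for idempotent channels on matrix algebras is proved by Singh and Bergh \cite{SB}.

Section 2 fixes the definitions and proves the two entropy estimates. Section 3 constructs the projection and proves Theorem \ref{A}. It then deduces that the completely bounded entropy $D_{p,cb}(\M\|\N)$ never depends on $p$, which answers the question closing \cite[Section 3]{GJL}.

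\section{Relative entropy}

\subsection{Sandwiched R\'enyi relative entropy}
A density is a positive $\rho\in L_1(\M)$ with $\tr(\rho)=1$, and $s(\rho)$ is its support projection. Negative powers are taken on the support, and $\rho^0=s(\rho)$. We calculate in the $*$-algebra of closed densely defined operators affiliated with $\M$, allowing $\|x\|_p=\tr(|x|^p)^{1/p}$ to be infinite. For $0<p\le\infty$ one has $\|x^*x\|_p=\|xx^*\|_p$, and $\|a\|_p\le\|b\|_p$ when $0\le a\le b$; see \cite{FK}. We also use the L\"owner--Heinz inequality \cite{Heinz}: if $0\le a\le b$ and $0<\theta\le1$, then
\begin{equation}\label{LH}
a^\theta\le b^\theta,\qquad\text{and hence}\qquad a^{\theta/2}\,b^{-\theta}\,a^{\theta/2}\le1 .
\end{equation}
The second inequality holds because the first makes $b^{-\theta/2}a^{\theta/2}$ a contraction.

Let $\rho,\si\in S(\M)$. As in \cite{GJL}, we set $D_p(\rho\|\si)=\infty$ unless $s(\rho)\le s(\si)$. Suppose that $s(\rho)\le s(\si)$. For $p\in[1/2,\infty]$ with $p\ne1$, put $r=\frac1p-1$, so that $0<|r|\le1$, and define
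\begin{equation}\label{def}
D_p(\rho\|\si)=-\frac1r\log\|\si^{r/2}\rho\,\si^{r/2}\|_p=-\frac1r\log\|\rho^{1/2}\si^r\rho^{1/2}\|_p .
\end{equation}
For $p=1$ we use Umegaki's entropy $\tr(\rho\log\rho-\rho\log\si)$, in Araki's form \cite{Araki}, which makes sense for all densities:
\[
D_1(\rho\|\si)=-\int_{(0,\infty)}\log t\,d\nu(t).
\]
Here the probability measure $\nu$ is the spectral distribution of the operator $\Delta:x\mapsto\si x\rho^{-1}$ on $L_2(\M)$ in the unit vector $\rho^{1/2}$. Applying $\Delta^{\pm1/2}$ to this vector gives
\begin{equation}\label{moments}
\int t\,d\nu=\|\si^{1/2}s(\rho)\|_2^2=\tr(\si s(\rho)),\qquad \int t^{-1}d\nu=\|\si^{-1/2}\rho\|_2^2 .
\end{equation}

\subsection{Two estimates}
The following bounds are known. The second is an instance of the comparison with the min-relative entropy of \cite{Datta}, and for $p=1/2$ it is the H\"older step of \cite{GJL}. The point here is that both can be checked directly for each $p$.

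\begin{lemma}\label{est}
Let $1/2\le p\le\infty$ and $\rho,\si\in S(\M)$.
\begin{enumerate}
\item[i)] If $\la\rho\le\si$ with $\la>0$, then $D_p(\rho\|\si)\le-\log\la$.
\item[ii)] If $\rho=e/\tr(e)$ for a nonzero projection $e$, then $D_p(\rho\|\si)\ge-\log\tr(\si e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s(\rho)\le s(\si)$, since this is automatic in i) and ii) is trivial otherwise. First let $p\ne1$.

i) Apply \eqref{LH} with $a=\la\rho$, $b=\si$ and $\theta=|r|$. If $r>0$, multiply its first inequality on both sides by $\rho^{1/2}$ to get
\[
\rho^{1/2}\si^r\rho^{1/2}\ge\la^r\rho^{1/p}.
\]
If $r<0$, multiply its second inequality on both sides by $\rho^{1/(2p)}$ to get the reverse of this. As $\|\rho^{1/p}\|_p=1$, the claim follows from \eqref{def} in either case.

ii) Let $\varphi$ be the state $\tr(e\,\cdot\,)/\tr(e)$ and let $h=e\si^re$, so that $\varphi(h)=\varphi(\si^r)$. If $r>0$, the functions $t^p$ and $t^r$ are concave. Jensen's inequality for the distributions of $h$ and of $\si$ in the state $\varphi$ gives
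\[
\|\rho^{1/2}\si^r\rho^{1/2}\|_p=\tr(e)^r\varphi(h^p)^{1/p}\le\tr(e)^r\varphi(\si^r)\le\tr(e)^r\varphi(\si)^r=\tr(\si e)^r .
\]
If $r<0$, both functions are convex on $(0,\infty)$ and both inequalities reverse. Here the distribution of $\si$ has no mass at $0$ because $e\le s(\si)$, and for $p=\infty$ one reads $\varphi(h^p)^{1/p}$ as $\|h\|_\infty$. Again \eqref{def} gives the claim in either case.

For $p=1$, Jensen's inequality for $\nu$ and \eqref{moments} give
\[
-\log\tr(\si s(\rho))\le D_1(\rho\|\si)\le\log\|\si^{-1/2}\rho\|_2^2 .
\]
The left inequality contains ii). In i), \eqref{LH} with $\theta=1$ yields $\rho\,\si^{-1}\rho\le\la^{-1}\rho$, so the right side is at most $-\log\la$.
\end{proof}

\section{Maximal relative entropy}

Following \cite{GJL}, write
\[
D_p(\rho\|\N)=\inf_{\si\in S(\N)}D_p(\rho\|\si),\qquad D_p(\M\|\N)=\sup_{\rho\in S(\M)}D_p(\rho\|\N).
\]
The next lemma supplies the densities that approach the supremum. Its sources \cite{BDH,FrK,Xu} were discussed in the introduction.

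\begin{lemma}\label{proj}
For every $\mu>\la(\M:\N)$ there is a nonzero projection $e\in\M$ with $E(e)\le\mu1$.
\end{lemma}

\begin{proof}
Choose $x\in\M_+$ with $\mu x\not\le E(x)$. The positive cone is closed, so for some $\epsilon>0$ the invertible element $b=E(x)+\epsilon1\in\N$ still satisfies $\mu x\not\le b$. Thus $y=\mu\,b^{-1/2}xb^{-1/2}$ is positive and $y\not\le1$. Its spectral projection $e=1_{(1,\infty)}(y)$ is therefore nonzero, and $e\le y$. Hence
\[
E(e)\le E(y)=\mu\,b^{-1/2}E(x)b^{-1/2}\le\mu1.\qedhere
\]
\end{proof}

\begin{theorem}\label{index}
For every inclusion $\N\subset\M$ and every $1/2\le p\le\infty$,
\[
-\log\la(\M:\N)=\sup_{\rho\in S(\M)}D_p(\rho\|E(\rho))=D_p(\M\|\N).
\]
\end{theorem}

\begin{proof}
Put $\la=\la(\M:\N)$. The inequality $\la\rho\le E(\rho)$ extends from $\M_+$ to all densities by $L_1$-continuity, and $E(\rho)\in S(\N)$. By Lemma \ref{est} i),
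\[
D_p(\M\|\N)\le\sup_{\rho\in S(\M)}D_p(\rho\|E(\rho))\le-\log\la ,
\]
the last bound being trivial if $\la=0$.

Conversely, let $\mu>\la$, take $e$ from Lemma \ref{proj}, and put $\rho=e/\tr(e)$. For every $\si\in S(\N)$, Lemma \ref{est} ii) gives
\[
D_p(\rho\|\si)\ge-\log\tr(\si e)=-\log\tr(\si E(e))\ge-\log\mu .
\]
So $D_p(\M\|\N)\ge-\log\mu$. Let $\mu$ decrease to $\la$.
\end{proof}

\begin{rem}
The density $e/\tr(e)$ is bounded, and $E$ preserves boundedness. The theorem is therefore unchanged if only densities in $\M$ and $\N$ are allowed. It is also unchanged if, for $p<1$, one uses \eqref{def} without the support condition, because the proof of Lemma \ref{est} ii) does not use that condition when $r>0$.
\end{rem}

We end with a consequence for $D_{p,cb}(\M\|\N)=\sup_nD_p(M_n(\M)\|M_n(\N))$. Let
\[
\la_{cb}(\M:\N)=\inf_n\la(M_n(\M):M_n(\N)),
\]
which is the largest $\la$ for which $E-\la\id$ is completely positive. In \cite{GJL}, independence of $p$ is left open for general inclusions, and additivity is proved for $p=1$ and $p=\infty$.

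\begin{cor}\label{cb}
Let $1/2\le p\le\infty$.
\begin{enumerate}
\item[i)] For every inclusion, $D_{p,cb}(\M\|\N)=-\log\la_{cb}(\M:\N)$.
\item[ii)] For any two inclusions $\N_i\subset\M_i$,
\[
D_{p,cb}(\M_1\overline\ten\M_2\|\N_1\overline\ten\N_2)=D_{p,cb}(\M_1\|\N_1)+D_{p,cb}(\M_2\|\N_2).
\]
\end{enumerate}
\end{cor}

\begin{proof}
For i), apply Theorem \ref{index} to each $M_n(\N)\subset M_n(\M)$.

For ii), let $E_i$ be the expectations, let $\la_i=\la_{cb}(\M_i:\N_i)$, and let $\la$ be the same constant for the tensor product. By i), it suffices to show $\la=\la_1\la_2$. The map
\[
E_1\ten E_2-\la_1\la_2\id=(E_1-\la_1\id)\ten E_2+\la_1\id\ten(E_2-\la_2\id)
\]
is completely positive, so $\la\ge\la_1\la_2$. If $\mu_i>\la_i$, Lemma \ref{proj} gives integers $n_i$ and nonzero projections $e_i\in M_{n_i}(\M_i)$ whose expectations are at most $\mu_i1$. The expectation of $e_1\ten e_2$ then lies between $\la\,e_1\ten e_2$ and $\mu_1\mu_21$. Hence $\la\le\mu_1\mu_2$, and we let $\mu_i$ decrease to $\la_i$.
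\end{proof}

\begin{thebibliography}{99}

\bibitem{Araki} H.~Araki, Relative entropy for states of von Neumann algebras II, \emph{Publ. Res. Inst. Math. Sci.} 13 (1977), 173--192.

\bibitem{BDH} M.~Baillet, Y.~Denizeau and J.-F.~Havet, Indice d'une esp\'erance conditionnelle, \emph{Compositio Math.} 66 (1988), 199--236.

\bibitem{BST} M.~Berta, V.~B.~Scholz and M.~Tomamichel, R\'enyi divergences as weighted non-commutative vector-valued $L_p$-spaces, \emph{Ann. Henri Poincar\'e} 19 (2018), 1843--1867.

\bibitem{CS} A.~Connes and E.~St\o rmer, Entropy for automorphisms of II$_1$ von Neumann algebras, \emph{Acta Math.} 134 (1975), 289--306.

\bibitem{Datta} N.~Datta, Min- and max-relative entropies and a new entanglement monotone, \emph{IEEE Trans. Inform. Theory} 55 (2009), 2816--2826.

\bibitem{FK} T.~Fack and H.~Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

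\bibitem{FrK} M.~Frank and E.~Kirchberg, On conditional expectations of finite index, \emph{J. Operator Theory} 40 (1998), 87--111.

\bibitem{GJL} L.~Gao, M.~Junge and N.~LaRacuente, Relative entropy for von Neumann subalgebras, arXiv:1909.01906.

\bibitem{Heinz} E.~Heinz, Beitr\"age zur St\"orungstheorie der Spektralzerlegung, \emph{Math. Ann.} 123 (1951), 415--438.

\bibitem{Jen} A.~Jen\v{c}ov\'a, R\'enyi relative entropies and noncommutative $L_p$-spaces, \emph{Ann. Henri Poincar\'e} 19 (2018), 2513--2542.

\bibitem{Jones} V.~F.~R.~Jones, Index for subfactors, \emph{Invent. Math.} 72 (1983), 1--25.

\bibitem{LW} R.~Longo and E.~Witten, A note on continuous entropy, arXiv:2202.03357.

\bibitem{MDSFT} M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr and M.~Tomamichel, On quantum R\'enyi entropies: a new generalization and some properties, \emph{J. Math. Phys.} 54 (2013), 122203.

\bibitem{PP} M.~Pimsner and S.~Popa, Entropy and index for subfactors, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 19 (1986), 57--106.

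\bibitem{Popa} S.~Popa, \emph{Classification of subfactors and their endomorphisms}, CBMS Regional Conference Series in Mathematics 86, Amer. Math. Soc., 1995.

\bibitem{SB} S.~Singh and B.~Bergh, Discriminating idempotent quantum channels, arXiv:2603.28582.

\bibitem{WWY} M.~M.~Wilde, A.~Winter and D.~Yang, Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy, \emph{Comm. Math. Phys.} 331 (2014), 593--622.

\bibitem{Xu} F.~Xu, On singular limits of relative entropies, arXiv:2508.03271.

\end{thebibliography}

\end{document}
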